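\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\opt}{\mathrm{OPT}}

\title{An Elementary Approach to Interdiction of\\ Linear Minimization Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In budgeted interdiction of a linear minimization problem, one chooses a
feasible set and deletes an affordable part of it so as to leave as little
weight as possible. Cong and Tian proved that, once the weights are truncated
at an optimal Lagrange multiplier, every optimal choice of feasible set weighs
less than twice the minimum. We prove their theorem by one explicit increase
of the multiplier, which also gives the tight ratio $2-1/(b+1)$ for budget $b$.
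We then show that their approximation schemes need no optimal multiplier:
a bisection with $O(\log(m/\varepsilon))$ calls to any minimization routine
replaces duality and parametric search. This recovers the deterministic
$\tilde O(n^3m^2/\varepsilon)$-time scheme for connectivity interdiction.
A separate argument obtains that running time without the recent cubic bound
on the number of small cuts.
\end{abstract}

\section{Introduction}

An instance of \emph{connectivity interdiction} is an undirected multigraph
whose edges have weights and deletion costs, together with a budget. The task
is to spend the budget on deletions that leave the lightest possible minimum
cut. A solution can be described by a cut and an affordable subset of its
edges.

The same description makes sense when the cuts are replaced by any family of
sets. The member of the family used by a solution is called its
\emph{witness}. Once the witness is known, only a knapsack problem remains,
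so an approximation scheme needs a short list containing a good witness.
Such lists are obtained by truncating the weights and enumerating the nearly
minimum sets. We ask how little is needed to choose the truncation and to
prove that it works.

\paragraph{Previous work}
Zenklusen~\cite{Zen} gave a polynomial-time approximation scheme for
connectivity interdiction by reducing it to minimum cut with two criteria.
Armon and Zwick~\cite{AZ} had solved the latter problem by adding the two
scaled criteria and enumerating $2$-approximate minimum cuts. The first fully
polynomial-time approximation scheme (FPTAS) is due to Huang, Obscura Acosta,
and Yingchareonthawornchai~\cite{HOY}. The plan of truncating, enumerating,
and solving knapsack problems is theirs; a truncation for unit costs appears
earlier in~\cite{CHNSSY}. They truncate at an estimate of a \emph{normalized
minimum cut} value, and absorb the estimation error by enumerating
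$2.1$-approximate cuts.

Cong and Tian~\cite{CT} truncate at an optimal Lagrange multiplier instead.
Their main theorem says that, for every set family, all optimal witnesses
then weigh strictly less than twice the minimum. Their proof is the simplest
we know of. They compute the multiplier exactly by Megiddo's parametric
search~\cite{Meg}. For a graph with $n$ vertices and $m$ edges, strictness
leaves only $O(n^3)$ candidate cuts and gives running time
$\tilde O(n^3m^2/\varepsilon)$. They credit this cut count to Xu and Yang;
we quote it from Cong and Xu~\cite{CX}.

\paragraph{Our contribution}
We first reprove the witness theorem in full (Theorem~\ref{thm:witness}).
The proof in~\cite{CT} is already short. It examines the dual function in two
places: it perturbs the affine pieces that are active at a maximizer, and it
treats sufficiently small multipliers separately to get strictness. We
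replace both arguments by one explicit inequality, which also yields the
tight constant. The closing estimate of the proof is theirs.

The larger simplification is in the algorithms. For a guess $t$ of the
optimum, one minimization has two possible outcomes. Either it produces a
solution of value below $t$, or the strict factor $2$ holds whenever the
optimum is at most $t$. Bisection on $t$ therefore suffices
(Theorem~\ref{thm:reduction}). In effect this bisection estimates the
parameter of~\cite{HOY}, by a test in the spirit of~\cite{AZ}. What we add is
that the estimation error can be charged to the objective value, so the
factor $2$ need not be relaxed. Table~\ref{tab:comparison} compares the
ingredients.

\begin{table}[t]
\centering
\small
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.21\textwidth}
 >{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
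\toprule
Step & Cong and Tian~\cite{CT} & This paper\\
\midrule
Witness theorem
& Active pairs and perturbation at the maximizer; a second argument near zero
& One explicit increase of the multiplier\\
\addlinespace
Choice of truncation
& Concavity, one-sided derivatives, and parametric search; $O(Q^2)$ time
& Bisection; $O(\log(m/\varepsilon))$ minimizations\\
\addlinespace
Minimization routine
& Must be affine in the weights and support tie-breaking
& Arbitrary\\
\addlinespace
Graph connectivity
& Uses the cubic cut bound
& Proved both with and without it\\
\bottomrule
\end{tabularx}
\caption{Ingredients of the two approaches. Here $m$ is the number of elements
and $Q$ is the time for one minimization over the family.}
\label{tab:comparison}
\end{table}

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:witness} proves
the witness theorem without using any outside result.
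Section~\ref{sec:reduction} gives the reduction.
Section~\ref{sec:applications} derives the approximation schemes. Its last
subsection, on which nothing else depends, shows how to avoid the cubic cut
bound.

\section{Preliminaries}\label{sec:prelim}

We use the model and notation of~\cite{CT}. An instance consists of a set $E$
of $m$ elements, a nonempty family $\mathcal F\subseteq2^E$, positive integer
weights $w$ and costs $c$ on $E$, and an integer budget $b\geq0$. Functions on
$E$ are extended to subsets by summation. A \emph{pair} $(S,R)$ always has
$R\subseteq S\in\mathcal F$. Its \emph{value} is $w(S\setminus R)$, and it is
\emph{feasible} if $c(R)\leq b$. Let $\opt$ be the least value of a feasible
pair, and let $(S^*,R^*)$ be any feasible pair attaining it.

We assume $\opt>0$. The other case occurs exactly when some $S\in\mathcal F$
has $c(S)\leq b$, and one minimization under $c$ detects and solves it.
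Running times count arithmetic operations and comparisons. We take
$0<\varepsilon\leq1$, and $\tilde O$ hides factors polylogarithmic in $m$,
$1/\varepsilon$, and the number $n$ of vertices.

\section{Lagrangian witnesses}\label{sec:witness}

Every pair either has value at least $\opt$ or has deletion cost at least
$b+1$. The proof rests on this dichotomy.

\subsection{Truncated weights}

For $\lambda\geq0$, put
\[
 w_\lambda(e)=\min\{w(e),\lambda c(e)\},\qquad
 L(\lambda)=\min_{S\in\mathcal F}w_\lambda(S),\qquad
 \Phi(\lambda)=L(\lambda)-\lambda b.
\]
Taking the smaller term for each element shows that
\begin{equation}\label{eq:truncation}
 w_\lambda(S)=\min_{R\subseteq S}\bigl(w(S\setminus R)+\lambda c(R)\bigr),
\end{equation}
with the minimum attained at $R_\lambda(S)=\{e\in S:\lambda c(e)<w(e)\}$.
The function $\Phi$ is continuous, and it is nonincreasing beyond
$\max_e w(e)/c(e)$, so it has a maximizer. Let $\lambda^*$ be any maximizer,
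and write $\Lambda=\Phi(\lambda^*)$ and $L^*=L(\lambda^*)$.

\subsection{The witness bound}

\begin{theorem}[Cong and Tian~\cite{CT}]\label{thm:witness}
For every optimal pair $(S^*,R^*)$,
\[
 L^*\leq w_{\lambda^*}(S^*)\leq2L^*-\Lambda<2L^*.
\]
\end{theorem}
\begin{proof}
Take any $\lambda\geq0$ with $L(\lambda)<\opt$, and define $h>0$ by
$L(\lambda)+h(b+1)=\opt$. Every pair satisfies
$w(S\setminus R)+(\lambda+h)c(R)\geq\opt$: if $c(R)\leq b$, the first term
suffices, and otherwise the sum is at least $L(\lambda)+h(b+1)$.
By~\eqref{eq:truncation},
\begin{equation}\label{eq:step}
 \Phi(\lambda+h)\geq\opt-(\lambda+h)b=\Phi(\lambda)+h.
\end{equation}
This is impossible at $\lambda=\lambda^*$, so $\opt\leq L^*$. At $\lambda=0$,
where $L=\Phi=0$, it gives $\Lambda\geq\opt/(b+1)>0$. Hence, using $R^*$
in~\eqref{eq:truncation},
\[
 L^*\leq w_{\lambda^*}(S^*)\leq\opt+\lambda^*b
 =\opt+L^*-\Lambda\leq2L^*-\Lambda<2L^*.\qedhere
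\]
\end{proof}

\begin{remark}[The tight ratio]
The proof gives $\opt-\Lambda\leq\frac{b}{b+1}\opt\leq\frac{b}{b+1}L^*$, so
\[
 w_{\lambda^*}(S^*)\leq\Bigl(2-\frac1{b+1}\Bigr)L^*.
\]
Equality is possible for every $b\geq1$. Take $\mathcal F=\{\{x\},\{x,y\}\}$
with $w(x)=c(x)=b+1$ and $w(y)=c(y)=b$. Then $\lambda^*=1$ and $L^*=b+1$,
while the optimal witness $\{x,y\}$ has truncated weight $2b+1$.
\end{remark}

\begin{remark}[Other data]
For real costs, replace $b+1$ by any $b'>b$ such that no set has cost in
$(b,b')$. The gain in~\eqref{eq:step} becomes $h(b'-b)>0$, and the theorem
follows as before. The proof also covers the extension in~\cite{CT} to a
nonnegative set function in place of $w$. There~\eqref{eq:truncation} is the
definition of the truncation, and $\Lambda>0$ is a hypothesis.
\end{remark}

\section{The algorithmic reduction}\label{sec:reduction}

By Theorem~\ref{thm:witness}, it is enough to solve a knapsack problem on each
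$S$ with $w_{\lambda^*}(S)<2L^*$. This is the reduction of~\cite{CT}, and it
leaves the task of computing $\lambda^*$. We remove that task, using
only~\eqref{eq:truncation}.

\subsection{Testing a guess}

\begin{lemma}\label{lem:test}
Let $t>0$, let $\lambda=t/(b+1)$, and let $S$ minimize $w_\lambda$ over
$\mathcal F$.
\begin{enumerate}
\item[(i)] If $L(\lambda)<t$, then $(S,R_\lambda(S))$ is feasible and has
value less than $t$.
\item[(ii)] If $L(\lambda)\geq t\geq\opt$, then $w_\lambda(S^*)<2L(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), put $R=R_\lambda(S)$. Both terms of
$w(S\setminus R)+\lambda c(R)=L(\lambda)$ are less than $t=\lambda(b+1)$,
so $w(S\setminus R)<t$ and $c(R)\leq b$.
In (ii), $w_\lambda(S^*)\leq\opt+\lambda b<2t\leq2L(\lambda)$.
\end{proof}

Case (i) occurs exactly when $\lambda$ exceeds the minimum of
$w(S\setminus R)/(b+1-c(R))$ over feasible pairs. For cuts, this minimum is
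the normalized minimum cut value of~\cite{HOY}.

\subsection{Bisection and minimum knapsack}

Finding the best deletion set in a given witness is a minimum knapsack
problem. We use the standard FPTAS, which returns a feasible
$(1+\varepsilon)$-approximation on at most $m$ items in $O(m^2/\varepsilon)$
time; see~\cite[Proposition~7]{HOY}. The algorithm is in
Figure~\ref{fig:alg}.

\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
\underline{\textsc{Interdiction-by-Bisection}$(E,\mathcal F,w,c,b,\varepsilon)$}:\\
\>$X\gets$ the list of all $j\varepsilon w(e)$ with $e\in E$ and
  $j=1,\dots,\lceil m/\varepsilon\rceil$\\
\>while $X$ is nonempty:\\
\>\>$t\gets$ a median element of $X$;\quad $\lambda\gets t/(b+1)$;\quad
    $S\gets$ a minimizer of $w_\lambda$\\
\>\>if $w_\lambda(S)<t$: record $(S,R_\lambda(S))$ and discard all values
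    $\geq t$ from $X$\\
\>\>otherwise: set $\mu\gets\lambda$ and discard all values $\leq t$ from $X$\\
\>if $\mu$ has been set:\\
\>\>list sets of $\mathcal F$, including all $S$ with $w_\mu(S)<2L(\mu)$\\
\>\>run the knapsack FPTAS on each, and record the resulting pairs\\
\>return a recorded pair of least value
\end{tabbing}
\end{minipage}}
\caption{The reduction, for $\opt>0$.}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:reduction}
Suppose that, for any $\lambda>0$, a minimizer of $w_\lambda$ over
$\mathcal F$ can be found in time $Q\geq m$. Suppose also that at most $K$
members of $\mathcal F$, including all $S$ with $w_\lambda(S)<2L(\lambda)$,
can be listed explicitly in time $T_{\mathrm{enum}}$. Then the algorithm in
Figure~\ref{fig:alg} returns a feasible pair of value at most
$(1+\varepsilon)\opt$ in time
\[
 O\bigl(Q\log(2m/\varepsilon)+T_{\mathrm{enum}}+Km^2/\varepsilon\bigr).
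\]
\end{theorem}
\begin{proof}
A heaviest element $e$ of $S^*\setminus R^*$ has $w(e)\leq\opt\leq mw(e)$.
Rounding $\opt$ up to a multiple of $\varepsilon w(e)$ therefore gives a value
$t^\circ\in X$ with $\opt\leq t^\circ\leq(1+\varepsilon)\opt$.

Every recorded pair is feasible. Consider the round that discards $t^\circ$.
If it takes the first branch, then by Lemma~\ref{lem:test}(i) it records a
pair of value less than $t\leq t^\circ$. If it takes the second, then its
guess and all later guesses are at least $t^\circ\geq\opt$. So
Lemma~\ref{lem:test}(ii) applies to the final $\mu$, the set $S^*$ is listed,
and the knapsack step records a pair of value at most $(1+\varepsilon)\opt$.

The list $X$ starts with $O(m^2/\varepsilon)$ entries and loses at least half
of them in each round. Thus there are $O(\log(2m/\varepsilon))$ rounds, and
linear-time selection handles $X$ in $O(m^2/\varepsilon)$ total time.
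\end{proof}

Since $Q\log(2m/\varepsilon)=O(Q^2+m^2/\varepsilon)$, this is within the bound
$O(Q^2+T_{\mathrm{enum}}+Km^2/\varepsilon)$ obtained in~\cite{CT} by
parametric search.

\section{Applications}\label{sec:applications}

We first supply Theorem~\ref{thm:reduction} with the subroutines chosen
in~\cite{CT}. Only their outputs and running times now matter.

\subsection{Graph connectivity interdiction}

Let $G=(V,E)$ be a multigraph with $n\geq2$ vertices, and let $\mathcal F$
consist of the cuts $\delta(A)$ with $\emptyset\neq A\subsetneq V$, viewed as
edge sets. As $\opt>0$, the graph is connected and $m\geq n-1$. Parallel
edges are merged only inside the cut subroutines.

\begin{theorem}[Cong and Tian~\cite{CT}]\label{thm:connectivity}
There is a deterministic FPTAS for connectivity interdiction that runs in
$\tilde O(n^3m^2/\varepsilon)$ time.
\end{theorem}
\begin{proof}
Under any positive weights, a minimum cut can be found in $Q=\tilde O(nm)$
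time~\cite{SW}. Only $K=O(n^3)$ cuts weigh strictly less than twice the
minimum~\cite[Theorem~1]{CX}, and cuts can be listed in nondecreasing order of
weight with $\tilde O(nm)$ delay~\cite{YWS}. Both algorithms are
deterministic. Apply Theorem~\ref{thm:reduction} with
$T_{\mathrm{enum}}=\tilde O(n^4m)=\tilde O(n^3m^2)$.
\end{proof}

\paragraph{$k$-cuts.}
Fix $k\geq3$. The randomized algorithms of Gupta, Harris, Lee, and
Li~\cite{GHLL} find a minimum $k$-cut in $\tilde O(m+n^k)$ time, and list
$\tilde O(n^{2k})$ candidates including all $2$-approximate minimum $k$-cuts,
each with high probability. Producing the candidates as edge sets takes
$\tilde O(n^{2k}(n+m))$ time, and $\opt>0$ forces $n<m+k$. Repeat each
minimization $O(\log(2m/\varepsilon))$ times and keep the best answer, so that
with high probability all rounds are correct. Theorem~\ref{thm:reduction}
then gives the randomized $\tilde O(n^{2k}m^2/\varepsilon)$-time scheme
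of~\cite{CT}.

\paragraph{Cocircuits.}
For rank-$p$ perturbed graphic matroids, Cong and Tian draw two deterministic
$2^{O(p^2)}m^{O(1)}$-time routines from Cong, Xu, and Zhao~\cite{CXZ}. One
finds a minimum-weight cocircuit, and the other lists all cocircuits of at
most twice that weight. We do not reprove these routines. Given them,
Theorem~\ref{thm:reduction} yields the same $2^{O(p^2)}m^{O(1)}/\varepsilon$
bound for cogirth interdiction, with no need to inspect their arithmetic.

\subsection{Avoiding the cubic cut bound}

The cubic bound is the deepest result cited for
Theorem~\ref{thm:connectivity}. We can do without it by letting cuts share
their knapsack tables. In its place we use a classical result of Nagamochi,
Nishimura, and Ibaraki~\cite{NNI}: under positive weights, the $O(n^4)$ cuts of
a connected graph that weigh less than twice the minimum can be listed
deterministically in $O(m^2n+n^4m)$ time.

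The techniques below are known. Describing small cuts by a few edges of a
spanning tree is due to Karger~\cite{Kar}. Sweeping the tree in heavy-path
order is used by Bhardwaj, Lovett, and Sandlund~\cite{BLS}. Avoiding deletions
by means of a segment tree is folklore.

\begin{lemma}\label{lem:trees}
Let $a$ be positive edge weights with minimum cut value $L$. In
$\tilde O(m^2n+n^4m)$ time one can find $O(\log n)$ spanning trees such that
every cut of weight below $2L$ has at most four edges in one of them.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the list of these cuts. Let $\ell(e)$ count the members of
$\mathcal S$ containing $e$, and let $T$ be a minimum spanning tree for
$\ell$. Fix an integer $j\geq0$, and suppose the edges with $\ell(e)\leq j$
form $q$ components on $V$. Then $T$ has exactly $q-1$ edges with $\ell(e)>j$.
The edges of $G$ with $\ell(e)>j$ have $a$-weight at least $(q-1)L/2$, since
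for $q\geq2$ they include the boundary of every component. Summing over $j$,
\[
 \sum_{S\in\mathcal S}|S\cap T|=\ell(T)
 \leq\frac2L\sum_{e\in E}a(e)\ell(e)
 =\frac2L\sum_{S\in\mathcal S}a(S)<4|\mathcal S|.
\]
So at least a fifth of the cuts in $\mathcal S$ have at most four edges in
$T$. Remove them and repeat. The list is empty after $O(\log n)$ rounds.
\end{proof}

\begin{lemma}\label{lem:sweep}
Given a spanning tree $T$ and $t>0$, in $\tilde O(n^3m^2/\varepsilon)$ time one
can either find a feasible pair of value at most $(1+\varepsilon)t$, or
conclude that no feasible pair $(S,R)$ with $|S\cap T|\leq4$ has value at
most $t$.
\end{lemma}
\begin{proof}
Put $\bar w(e)=\lfloor mw(e)/(\varepsilon t)\rfloor$ and
$J=\lfloor m/\varepsilon\rfloor$. The \emph{table} of $H\subseteq E$ is
\[
 C_H(j)=\min\{c(R):R\subseteq H,\ \bar w(H\setminus R)\leq j\},
 \qquad 0\leq j\leq J,
\]
with $C_H(j)=\infty$ for $j<0$. Inserting an edge $e\notin H$ takes $O(J)$
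time, because
$C_{H+e}(j)=\min\{C_H(j)+c(e),\,C_H(j-\bar w(e))\}$.
A feasible pair $(S,R)$ of value at most $t$ has $C_S(J)\leq b$. Conversely,
for a cut with $C_S(J)\leq b$, tracing back the recurrence gives a feasible
pair of value at most $(J+m)\varepsilon t/m\leq(1+\varepsilon)t$. It remains to
compute the tables of all cuts with at most four edges in $T$.

Root $T$, and let $D_v$ be the vertex set of the subtree at $v$. The side of
a cut that avoids the root is the symmetric difference of the sets $D_v$ below
its tree edges. Each cut we need is thus $\delta(A\triangle D_v)$ for some
$v$, where $A$ is one of the $O(n^3)$ symmetric differences of at most three
subtrees. We handle each $A$ in $\tilde O(m^2/\varepsilon)$ time.

Number the vertices $v_1,\dots,v_n$ in preorder, always visiting a child with
the largest subtree first. A step to a first child raises the index by one,
and a step to any other child at least halves the subtree. Hence, for each
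vertex $x$, the set $\{i:x\in D_{v_i}\}$ of indices on the path from the root
to $x$ is a union of $O(\log n)$ intervals. Put
$S_i=\delta(A\triangle D_{v_i})$. For an edge $xy$, the set $\{i:xy\in S_i\}$
is the symmetric difference of the index sets of $x$ and $y$, or its
complement. It too is a union of $O(\log n)$ disjoint intervals.

Build a balanced binary tree with leaves $1,\dots,n$. Partition each interval
of each edge into the leaf ranges of $O(\log n)$ nodes, and store the edge at
those nodes. The path from the root to leaf $i$ then holds exactly the edges
of $S_i$, each once. Pass the table $C_\emptyset=0$ down from the root,
inserting the stored edges at each node. This computes every $C_{S_i}$ with
$O(n)$ copies and $O(m\log^2n)$ insertions, in $\tilde O(m^2/\varepsilon)$
time. Leaves with $A\triangle D_{v_i}\in\{\emptyset,V\}$ are ignored.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:connectivity}]
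Test a guess $t$ as follows. Compute a minimum cut under $w_\lambda$, where
$\lambda=t/(b+1)$. If Lemma~\ref{lem:test}(i) applies, take its pair.
Otherwise, apply Lemma~\ref{lem:trees} to $w_\lambda$ and
Lemma~\ref{lem:sweep} to each tree. The test \emph{succeeds} if it finds a
feasible pair of value at most $(1+\varepsilon)t$. By Lemma~\ref{lem:test}, it
succeeds whenever $t\geq\opt$.

Bisect the list $X$ of Figure~\ref{fig:alg}, discarding the values $\geq t$
after a success and the values $\leq t$ after a failure. The value $t^\circ$
from the proof of Theorem~\ref{thm:reduction} can be discarded only by a
success at some $t\leq t^\circ$. So $O(\log(2m/\varepsilon))$ tests, each
taking $\tilde O(n^3m^2/\varepsilon)$ time, find a feasible pair of value at
most $(1+\varepsilon)^2\opt$. Run the procedure with $\varepsilon/3$ in place
of $\varepsilon$.
\end{proof}

\end{document}
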